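\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\HH{\mathbb H}
\def\T{{\mathcal T}}
\def\a{\alpha}
\def\s{\sigma}
\def\L{\Lambda}
\def\ep{\epsilon}
\def\dd{\partial}
\def\mul{\stackrel{.}{\asymp}}
\def\precmul{\stackrel{.}{\prec}}
\def\Teich{Teichm\"uller\ }
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Thin}{Thin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Product regions for the Lipschitz metric]
{A Short Proof of the Product Region Theorem for the Lipschitz Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent
Let $S$ be an oriented surface of finite type whose \Teich space $\T(S)$
of complete finite-area hyperbolic metrics has positive dimension. Two
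points $\s,\tau\in\T(S)$ can be compared through the least dilatation
$K(\s,\tau)$, or the least Lipschitz constant $\L(\s,\tau)$, of a
homeomorphism $\s\to\tau$ isotopic to the identity. Both minima exist,
and theorems of Kerckhoff \cite{kerckhoff} and Thurston
\cite[Theorem 8.5]{thurston} give
\begin{equation}\label{eqn:ratios}
K(\s,\tau)=\sup_\a\frac{\Ext_\tau(\a)}{\Ext_\s(\a)},\qquad
\L(\s,\tau)=\sup_\a\frac{l_\tau(\a)}{l_\s(\a)},
\end{equation}
where $\a$ runs over essential simple closed curves, $\Ext$ is extremal
length and $l$ is hyperbolic length. Since $\s$ and $\tau$ have the same
area, $\L\geq1$. Put
$$d_\T(\s,\tau)=\tfrac12\log K(\s,\tau),\qquad
d_L(\s,\tau)=\log\max\{\L(\s,\tau),\L(\tau,\s)\}.$$

Choi and Rafi \cite{CR} proved three theorems about these metrics. Our
purpose is to simplify the proof of the principal one, their product
region theorem (Theorem~\ref{thm:split} below). The other two follow
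from short standard arguments, which we include for completeness. The
first says that the metrics are not comparable; see also Li \cite{li}
and Liu, Sun and Wei \cite{LSW}.

\begin{introthm}[Choi--Rafi]\label{thm:example}
One can choose $\s_n,\tau_n\in\T(S)$ with $d_L(\s_n,\tau_n)\to0$ and
$d_\T(\s_n,\tau_n)\to\infty$.
\end{introthm}

The second concerns the $\ep$--thick part, where all closed geodesics
have length at least $\ep$.

\begin{introthm}[Choi--Rafi]\label{thm:thick}
If $\s,\tau$ are $\ep$--thick, with short markings $\mu_\s,\mu_\tau$, then
$$d_\T(\s,\tau),\quad d_L(\s,\tau),\quad
\log\max_{\a\in\mu_\s}\frac{l_\tau(\a)}{l_\s(\a)},\quad
\log\max_{\a\in\mu_\tau}\frac{l_\s(\a)}{l_\tau(\a)}$$
agree up to an additive error depending only on $S$ and $\ep$.
\end{introthm}

The third is the Lipschitz counterpart of a theorem of Minsky
\cite{minsky}. Let $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ be part of a
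pants decomposition, and let $\Thin_\ep(S,\Gamma)$ be the set of metrics
in which each $\gamma_i$ has length at most $\ep$. Fenchel--Nielsen
coordinates define a map
$$\Pi:\Thin_\ep(S,\Gamma)\to
\T(S\setminus\Gamma)\times U_1\times\dots\times U_k.$$
Its first component replaces each $\gamma_i$ by two cusps and keeps the
coordinates of the other pants curves. Its component in $U_i$ records the
twist and length of $\gamma_i$. The space $U_i$ carries the length-ratio
metric $d_{L(A_i)}$ of an annulus, recalled in
Section~\ref{sec:annuli}. Give the product the metric
$d_{L_\Gamma}=\max\{d_{L(S\setminus\Gamma)},d_{L(A_1)},\dots,d_{L(A_k)}\}$.

\begin{introthm}[Choi--Rafi]\label{thm:split}
For each sufficiently small $\ep$ there is a constant $c$ such that
$$|d_L(\s,\tau)-d_{L_\Gamma}(\Pi(\s),\Pi(\tau))|\leq c
\quad\text{for all }\s,\tau\in\Thin_\ep(S,\Gamma).$$
\end{introthm}

No bound, upper or lower, is assumed for the lengths of the other curves.

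The proof in \cite{CR} works with simple closed curves. It starts from a
length formula involving twisting numbers \cite{CRS,minsky}. It then
converts arcs outside the collars into simple closed curves, by a surgery
with several cases and trigonometric estimates, and it closes up arcs
inside the collars by a second construction. The closest later result
that we know is the estimate of $\L$ by finitely many curves due to
Lenzhen, Rafi and Tao \cite{LRT}. It also rests on such a length formula
and on surgery.

We use neither the formula nor the two constructions. Instead we use the
optimal Lipschitz \emph{map}, together with one observation: a point
that is moved only a little by the generator of a collar or cusp lies
near that collar or cusp. Applied to the optimal map of the pinched
surfaces, this controls the gaps between collars and gives the upper
bound for $d_L$. Applied to the optimal map $\s\to\tau$, it locates the
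images of the collar boundaries and gives the lower bound. Pairs of pants
and separating curves need no separate treatment.

Several supporting ideas are borrowed. Cutting a geodesic at the collars
is the strategy of \cite{minsky,CR}. The ordering argument in
Lemma~\ref{lem:feet} and the area argument in Section~\ref{sec:proof} are
adapted from \cite[\S3]{minsky}. A comparison between a surface and its
pinched version is quoted in \cite{CR} from \cite{minsky}, and explicit
maps for this purpose appear in \cite{BMMS}. We prove the version we need
(Lemma~\ref{lem:pinch}) with Thurston's strips \cite{thurston,PT}. Thus
the proof of Theorem~\ref{thm:split} assumes only Thurston's theorem
stated above and textbook hyperbolic geometry \cite{buser}.

\subsection{Notation}
We write $f\precmul g$ if $f\leq Cg$, and $f\mul g$ if also
$g\precmul f$. Such constants, and the word ``bounded'', may depend on
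$S$, on $\ep$, and on the number $\ep_0$ fixed in
Section~\ref{sec:annuli}. Distance in $\HH^2$ is denoted by $d$.

\section{The thick part}
\noindent
A short marking $\mu_\s$ consists of a pants decomposition chosen
greedily by length and a shortest dual curve for each pants curve. We use
only the standard facts that it fills $S$ and that its total length
$l_\s(\mu_\s)$ is bounded when $\s$ is $\ep$--thick.

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
The ratio $\Ext_\s(\a)/l_\s(\a)^2$ extends to a positive continuous
function on $\T(S)\times\mathcal{PML}(S)$ that is invariant under the
mapping class group. By Mumford compactness it is $\mul1$ on the thick
part. Now \eqref{eqn:ratios} and the symmetry of $K$ give
$$\L(\s,\tau)\mul K(\s,\tau)^{1/2}\mul\L(\tau,\s).$$

Let $m=\max_{\a\in\mu_\s}l_\tau(\a)/l_\s(\a)$, so $m\leq\L(\s,\tau)$.
The $\tau$--geodesics of $\mu_\s$ cut $S$ into disks and once-punctured
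disks of perimeter at most $2l_\tau(\mu_\s)\precmul m$. They cut a simple
closed $\tau$--geodesic $\zeta\notin\mu_\s$ into at most
$i(\zeta,\mu_\s)$ arcs. Each arc cuts off an unpunctured disk from its
region, so it is no longer than the perimeter of that region. The collar
lemma in $\s$ gives $i(\zeta,\mu_\s)\precmul l_\s(\zeta)$. Hence
$l_\tau(\zeta)\precmul m\,l_\s(\zeta)$, and $\L(\s,\tau)\mul m$. Exchange
$\s$ and $\tau$ for the last quantity.
\end{proof}

\section{Product regions}

\subsection{Regular annuli}\label{sec:annuli}
Fix $\ep,\ep_0$ with $0<2\ep\leq\ep_0\leq1$. This includes all the
choices allowed in \cite{CR}. Let $\gamma$ be a translation of length
$l\leq\ep$ along a geodesic $g\subset\HH^2$, and let $N$ be the closed
$w$--neighborhood of $g$, where $l\cosh w=\ep_0$. Then $N$ is convex,
$w>1$, and $\gamma$ moves each point of $N$ by at most $1$. The quotient
$A=N/\langle\gamma\rangle$ is a \emph{regular annulus}.

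On each side of $g$, let $r$ be the distance to $g$, and let $x$ be the
position of the orthogonal projection to $g$, measured in units of $l$ in
the direction of $\gamma$. The metric is $dr^2+l^2\cosh^2r\,dx^2$, so $x$
parametrizes $\dd N$ with speed $\ep_0$. The function $x$ extends to the
ideal points on that side. We allow different origins for $x$ on the two
sides. The difference $t$ of the two coordinates along $g$ is the
\emph{twist}.

Regular annuli with their boundaries so parametrized form the space
$U=\{(t,1/l):0<l\leq\ep\}$. For $\rho\in U$, let $l_\rho(x,y)\geq2$ be
the distance from the point $x$ of the first component of $\dd N$ to the
point $y$ of the second. These numbers are the lengths of the homotopy
classes, with fixed endpoints, of arcs crossing $A$. If $\rho,\rho'$ have
core lengths $l,l'$, put
$$\L_A(\rho,\rho')=\max\Big\{\frac{l'}{l},\
\sup_{x,y}\frac{l_{\rho'}(x,y)}{l_\rho(x,y)}\Big\},$$
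and let $d_{L(A)}(\rho,\rho')=\log\max\{\L_A(\rho,\rho'),\L_A(\rho',\rho)\}$.
The sign and origin of $t$ do not affect these quantities.

\begin{lemma}\label{lem:collar}
Put $D=4/\ep_0$.
\begin{enumerate}
\item[(i)] Along a geodesic segment, ray or line that misses the interior
of $N$, the coordinate $x$ varies by at most $D$.
\item[(ii)] Every $z\in\HH^2$ satisfies
$d(z,N)\leq\frac12d(z,\gamma z)+\log(2/\ep_0)$.
\item[(iii)] For the horoball $B=\{\operatorname{Im}z\geq1\}$, we have
$d(z,B)\leq\frac12d(z,z+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat a compact segment. Parametrize it by arc
length $s$, with $r$ smallest at $s=0$. The function $u=\sinh r$
satisfies $u''=u$, so $\cosh r\geq u\geq\sinh w\cosh s$. The variation of
$x$ is therefore at most
$$\int_{-\infty}^{\infty}\frac{ds}{l\sinh w\cosh s}
=\frac{\pi}{\sqrt{\ep_0^2-l^2}}\leq D.$$
For (ii), let $z\notin N$ and $\delta=d(z,\gamma z)$. Then
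$$e^{\delta/2}\geq2\sinh\tfrac\delta2=2\sinh\tfrac l2\,\cosh r
\geq l\cosh w\cosh(r-w)\geq\tfrac12\ep_0\,e^{d(z,N)}.$$
For (iii), use $2\sinh\frac12d(z,z+1)=1/\operatorname{Im}z$ in the same way.
\end{proof}

\begin{remark}
In \cite{CR} the twist is read from the ideal endpoints of the geodesic
extending a reference arc, whereas $t$ is read from the endpoints of the
arc. By (i) the readings differ by at most $2D$. Changing $t$ by this
much changes each $l_\rho(x,y)\geq2$ by at most $8$. So the two versions
of $d_{L(A)}$ differ by at most $2\log5$, which does not affect
Theorem~\ref{thm:split}.
\end{remark}

\subsection{The precise statement}
From now on $\s,\tau\in\Thin_\ep(S,\Gamma)$. Write
$\Pi(\s)=(\s_0,\s_1,\dots,\s_k)$. Here $\s_0$ is the pinched surface and
$\s_i=(t_i,1/l_\s(\gamma_i))\in U$, where $t_i$ is the Fenchel--Nielsen
twist of $\gamma_i$ measured in full turns. Let
$\L_i=\L_A(\s_i,\tau_i)$ for $i\geq1$. Let $\L_0=\L(\s_0,\tau_0)\geq1$,
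the maximum over the components of $S\setminus\Gamma$; a thrice-punctured
sphere contributes $1$.

\begin{theorem}\label{thm:prodreg}
$\L(\s,\tau)\mul\max\{\L_0,\L_1,\dots,\L_k\}$.
\end{theorem}

Theorem~\ref{thm:split} follows by applying this to $(\s,\tau)$ and
$(\tau,\s)$ and taking logarithms.

\subsection{Matching the collars}
Let $\tilde\Gamma$ be the set of lifts of the curves of $\Gamma$ to the
universal cover. This set and the circle at infinity do not depend on the
metric. For $g\in\tilde\Gamma$, let $\gamma_g$ generate its stabilizer,
and let $N_\s(g)$ be the neighborhood of the $\s$--axis of $\gamma_g$
defined above. By the collar lemma, these \emph{collars} are disjoint
from each other and from all other lifts of the pants geodesics.

A \emph{seam} of a pair of pants is the common perpendicular of two of
its boundary curves or cusps. On each side of $g$ choose a lifted seam
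issuing from $g$, and take its foot as the origin of the coordinate
$x=x_\s$ on that side. Make the same topological choice for all metrics,
and let the choices for different lifts of $\gamma_i$ be translates of
each other. By the definition of Fenchel--Nielsen coordinates, the
resulting twist is $t_i$, up to sign and a fixed constant.

For $p\in\dd N_\s(g)$, let $p^*\in\dd N_\tau(g)$ be the point on the same
side with the same coordinate. The map $p\mapsto p^*$ is
$\pi_1(S)$--equivariant. If $g$ covers $\gamma_i$, then
\begin{equation}\label{eqn:Li}
\L_i=\max\Big\{\frac{l_\tau(\gamma_i)}{l_\s(\gamma_i)},\
\sup_{p,q}\frac{d(p^*,q^*)}{d(p,q)}\Big\},
\end{equation}
where $p,q$ lie on opposite components of $\dd N_\s(g)$.

\begin{lemma}\label{lem:feet}
Let $g\neq h$ in $\tilde\Gamma$. Suppose $p\in\dd N_\s(g)$ is joined to
$N_\s(h)$ by a geodesic segment missing the interior of $N_\s(g)$. Then,
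for every $z\in N_\tau(h)$, the point of $N_\tau(g)$ nearest to $z$ is
within distance $21$ of $p^*$.
\end{lemma}

\begin{proof}
Work on the side of $g$ that contains $h$. The chosen seam ends at a
parabolic point or on a lift of a pants curve. Let $\xi$ be that point,
or an endpoint of that lift. By Lemma~\ref{lem:collar}(i), $|x_\s(\xi)|$
and $|x_\tau(\xi)|$ are at most $D$. On the ideal points of this side,
$x_\tau$ is an increasing function of $x_\s$ that commutes with adding
$1$. So $x_\tau-x_\s$ oscillates by at most $1$, and every such point
$\eta$ satisfies
\begin{equation}\label{eqn:ideal}
|x_\tau(\eta)-x_\s(\eta)|\leq2D+1.
\end{equation}
Take $\eta$ to be an endpoint of $h$. Apply Lemma~\ref{lem:collar}(i) to
the given segment and to rays toward $\eta$ inside the collars of $h$. We
get $|x_\s(p)-x_\s(\eta)|\leq2D$ and $|x_\tau(z)-x_\tau(\eta)|\leq D$.
The distance in question is thus at most $(5D+1)\ep_0\leq21$.
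\end{proof}

\subsection{Replacing a cusp with a funnel}
Let $\hat\s$ be obtained by cutting $\s$ along the geodesics $\Gamma$ and
attaching $2k$ funnels. Its components are the covers of $\s$ associated
with the components of $S\setminus\Gamma$. Let $\s_0'$ be $\s_0$ with
every cusp truncated along the horocycle of length $1$. A simple complete
geodesic leaves $\s_0'$ only by running straight out a cusp, because a
semicircle of radius greater than $1$ crosses its translate by $1$.

\begin{lemma}\label{lem:pinch}
There are marking-preserving maps $\phi_\s:\hat\s\to\s_0$ and
$\psi_\s:\s_0'\to\hat\s$ that multiply lengths of paths by at most $1$
and $4^k$, respectively. In particular, every essential simple closed
curve $\a$ of the punctured surface $S\setminus\Gamma$ satisfies
\begin{equation}\label{eqn:pinch}
l_{\s_0}(\a)\leq l_\s(\a)\leq4^k\,l_{\s_0}(\a).
\end{equation}
\end{lemma}

\begin{proof}
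We open the $2k$ cusps one at a time. Consider a pair of pants with
boundary lengths $0,l',l''$, where $0\leq l'\leq l''$ and the first is to
become $l\leq1/2$. Put $a=\cosh(l'/2)$ and $b=\cosh(l''/2)$. With funnels
attached, the pair of pants is the double of
$$\Omega_0=\{z\in\HH^2:-a\leq\operatorname{Re}z\leq b,\ |z|\geq1\}.$$
Call the left, right and circular sides $G_-$, $G_+$ and $G$. The cusp at
$\infty$ is truncated at height $2(a+b)\leq4b$.

For $v>1$, the map $T(z)=(vz+1)/(z+v)$ is a translation along $G$. The
geodesic $TG_+$ has endpoints $T(b)$ and $v$, so
$$\tanh^2\frac{d(G_-,TG_+)}2=\frac{a+T(b)}{a+v}.$$
This tends to $0$ as $v\to\infty$. At $v=20b$ it exceeds
$T(b)/v>1/21>\tanh^2(l/4)$. Choose $v>20b$ with $d(G_-,TG_+)=l/2$. The
region $\Omega$ bounded by $G_-$, $TG_+$ and $G$ then doubles to the pair
of pants with lengths $l,l',l''$, with funnels attached.

Use coordinates $(s,r)$ along $G$, with metric $dr^2+\cosh^2r\,ds^2$, in
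which the imaginary axis is $s=0$ and $T$ adds $\lambda>0$ to $s$. Thus
$\Omega$ is $\Omega_0$ with the strip $\{0\leq s\leq\lambda,\ r\geq0\}$
inserted. Let $\phi$ and $\psi$ be the identity for $s\leq0$, and put
$$\phi(s,r)=(s-\min\{s,\lambda\},r),\qquad
\psi(s,r)=(s+\min\{s,\lambda\},r)$$
for $s\geq0$. The map $\phi$ is $1$--Lipschitz and collapses $\Omega$
onto $\Omega_0$, taking sides to sides. The map $\psi$ is injective and
$2$--Lipschitz.

The set $\{s>\lambda\}$, on which $\psi=T$, is the Euclidean half-disk
with diameter $[1/v,v]$. It contains $G_+$ up to height $4b$, since
$(b-1/v)(v-b)>16b^2$. So $\psi$ takes sides to sides below the
truncation. The half-disk also contains the common perpendicular of $G$
and $G_+$, which lies on the geodesic with endpoints $b\pm\sqrt{b^2-1}$.
If $b=1$, it contains instead the truncating horoball at $1$, whose
Euclidean diameter is $1$. In particular $r$ decreases along $G_+$ for
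$0<s\leq\lambda$, so decreasing $s$ in this range keeps a point in
$\Omega_0$. For $(s,r)\in\Omega_0$ in this range, $\psi(s,r)$ either lies
in the strip or equals $T(2s-\lambda,r)$ with $0\leq2s-\lambda\leq s$.
Hence $\psi(\Omega_0)\subset\Omega$.

Now double $\phi$, and double $\psi$ below the truncation. The
perpendicular or horoball between $G$ and $G_-$ lies in $\{s<0\}$. So
both maps are isometries on the other two boundary curves or cusp
neighborhoods, and they respect the seams there. They therefore extend by
the identity to the rest of the surface, with the other Fenchel--Nielsen
coordinates unchanged. By injectivity, $\psi$ sends the truncated surface
into the new truncated surface. Composing the $2k$ steps gives $\phi_\s$
and $\psi_\s$.
\end{proof}

\subsection{The gap between two collars}
The next lemma takes the place of the surgery on arcs in \cite{CR}.

\begin{lemma}\label{lem:gap}
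If $g,h\in\tilde\Gamma$ are crossed consecutively by a lift of a simple
closed geodesic $\zeta$, then
$$d(N_\tau(g),N_\tau(h))\precmul\L_0\,\big(1+d(N_\s(g),N_\s(h))\big).$$
\end{lemma}

\begin{proof}
Call the right-hand side $E$; note that $E\geq1$. The region between $g$
and $h$ covers a component $Q$ of $S\setminus\Gamma$, and
$\gamma_g,\gamma_h\in\pi_1(Q)$. Follow $\phi_\s$ by an optimal map
$\s_0\to\tau_0$, and lift to a $\pi_1(Q)$--equivariant $\L_0$--Lipschitz
map $F:\HH^2\to\HH^2$. In $\tau_0$ the elements $\gamma_g,\gamma_h$ are
parabolic. Let $B_g,B_h$ be their truncating horoballs.

The element $\gamma_g$ moves points of $N_\s(g)$ by at most $1$, so it
moves their images by at most $\L_0$. By Lemma~\ref{lem:collar}(iii),
$F(N_\s(g))$ lies within $\L_0/2$ of $B_g$. The same holds for $h$.
Therefore $d(B_g,B_h)\leq E$.

The shortest segment from $B_g$ to $B_h$ lies on the geodesic joining
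their centers. That geodesic covers the geodesic representative of an arc
of $\zeta\setminus\Gamma$, which is simple. So the segment projects into
$\tau_0'$, and the lift of $\psi_\tau$ takes it to a path of length at
most $4^kE$. Since the horocycles have length $1$, the ends of this path
are moved at most $4^k$ by $\gamma_g$ and $\gamma_h$, respectively. By
Lemma~\ref{lem:collar}(ii) they are a bounded distance from $N_\tau(g)$
and $N_\tau(h)$.
\end{proof}

\subsection{Proof of the product region theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:prodreg}]
Write $\L=\L(\s,\tau)$ and $M=\max\{\L_0,\dots,\L_k\}\geq1$.

\emph{Upper bound.} By \eqref{eqn:ratios}, we must show
$l_\tau(\zeta)\precmul M\,l_\s(\zeta)$ for every simple closed
$\s$--geodesic $\zeta$. If $\zeta$ does not cross $\Gamma$, this follows
from \eqref{eqn:Li} or \eqref{eqn:pinch}. Otherwise a lift of $\zeta$
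crosses a sequence $g_j\in\tilde\Gamma$, entering $N_\s(g_j)$ at $p_j$
and leaving it at $q_j$. By \eqref{eqn:Li},
$$d(p_j^*,q_j^*)\leq M\,d(p_j,q_j).$$
By Lemma~\ref{lem:feet}, $q_j^*$ and $p_{j+1}^*$ are within $21$ of the
two ends of the shortest segment from $N_\tau(g_j)$ to $N_\tau(g_{j+1})$.
Lemma~\ref{lem:gap} and $d(p_j,q_j)\geq2$ then give
$$d(q_j^*,p_{j+1}^*)\precmul M\big(1+d(q_j,p_{j+1})\big)
\leq M\,d(p_j,p_{j+1}).$$
By equivariance, the broken geodesic through the points $p_j^*,q_j^*$
covers a closed curve in $\tau$ homotopic to $\zeta$. Summing over one
period gives $l_\tau(\zeta)\precmul M\,l_\s(\zeta)$.

\emph{Lower bound.} Equations \eqref{eqn:ratios} and \eqref{eqn:pinch}
give $\L_0\leq4^k\L$ and $l_\tau(\gamma_i)\leq\L\,l_\s(\gamma_i)$. It
remains to bound the supremum in \eqref{eqn:Li}. Let $f$ be the
equivariant lift of an optimal map $\s\to\tau$. We claim that
\begin{equation}\label{eqn:anchor}
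d(f(p),p^*)\precmul\L\qquad
\text{for all }g\in\tilde\Gamma,\ p\in\dd N_\s(g).
\end{equation}
This suffices, because points $p,q$ on opposite components of
$\dd N_\s(g)$ then satisfy
$d(p^*,q^*)\precmul\L\,d(p,q)+\L\precmul\L\,d(p,q)$.

To prove the claim, take the collar boundary in $\s$ that contains the
image of $p$, and push it outward at unit speed. Until it meets itself or
a collar, it sweeps out an embedded annulus whose area grows at rate at
least $\ep_0$. So a meeting occurs by time $2\pi|\chi(S)|/\ep_0$. Hence
there is a collar $N_\s(h)$, $h\neq g$, on the same side of $g$ as $p$
and a bounded distance from $N_\s(g)$. Translating it by a power of
$\gamma_g$, we may assume that the point $p_0\in N_\s(g)$ nearest to it
has $|x_\s(p_0)-x_\s(p)|\leq1$.

Both $\gamma_g$ and $\gamma_h$ now move $p$ a bounded distance, so they
move $f(p)$ a distance $\precmul\L$. By Lemma~\ref{lem:collar}(ii), there
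is $R\precmul\L$ such that $f(p)$ is within $R$ of $N_\tau(g)$ and within
$R$ of a point $z\in N_\tau(h)$. Then $d(z,N_\tau(g))\leq2R$, and
Lemma~\ref{lem:feet} gives $d(z,p_0^*)\leq2R+21$. Since
$d(p_0^*,p^*)\leq1$, we obtain $d(f(p),p^*)\leq3R+22$, which is
\eqref{eqn:anchor}.
\end{proof}

\section{An example in the thin part}
\noindent
As in \cite{CR}, we twist along a very short curve. In place of Minsky's
product region theorem we use the classical length--area estimate in an
annular cover; compare \cite{matsuzaki}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $\ep_0=1$, $\ep=1/2$ and $\Gamma=\{\gamma\}$. For $n\geq2$, choose
$\s_n$ in which $\gamma$ has length $l=e^{-n^2}$, and obtain $\tau_n$ by
twisting a distance $n$ along $\gamma$. In either metric a closed
geodesic spends length at least $2w\geq2n^2$ in the collar for each
crossing of $\gamma$. Twisting or untwisting adds at most $n$ per
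crossing. Hence
$$d_L(\s_n,\tau_n)\leq\log\Big(1+\frac1{2n}\Big)\to0.$$

In both metrics, the annular cover associated with $\gamma$ is
conformally a flat cylinder of circumference $1$ and height $\pi/l$, with
angular coordinate $x$ up to the choice of origin. Its vertical segments
form a family of extremal length $\pi/l$. Lift an extremal quasiconformal
map $\s_n\to\tau_n$ to these covers. The twists differ by $n/l$, so by
\eqref{eqn:ideal}, with $D=4$, the image of each vertical segment has
flat length at least $n/l-18$. The image family thus has extremal length
at least $(n/l-18)^2\,l/\pi$. It follows that
\begin{equation*}
d_\T(\s_n,\tau_n)\geq\log\frac{n-18\,l}{\pi}\to\infty.\qedhere
\end{equation*}
\end{proof}

\end{document}
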